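\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ca}{{\mathcal C}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{ex}{Example}[section]

\title[Wiman-Valiron discs and dimension]{The abundance of Wiman-Valiron
discs and the dimensions of Julia sets of functions with direct singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

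\begin{document}

\begin{abstract}
Bergweiler, Rippon and Stallard showed that a function with a direct tract
is close to a monomial in a small disc about a point of maximum modulus.
We show that the same holds about nearly every point of a much larger disc.
It follows that the escaping set $I(f)$ of a meromorphic function $f$ with a
direct singularity over infinity has packing dimension $2$, and so does its
intersection with the Julia set $J(f)$ if $f$ has no Baker wandering domain.
Using analytic capacity, we also show that $J(f)$ has Hausdorff dimension
greater than $1$ if a direct tract of $f$ has an unbounded boundary component.
These results answer questions of Bergweiler and Rempe and of Waterman.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental meromorphic function in the plane. Its
\emph{Julia set} $J(f)$ consists of the points having no neighbourhood in
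which the iterates $f^n$ are defined and normal, and its \emph{escaping set}
$I(f)$ consists of the points whose orbits avoid the poles and tend to
$\infty$. We write $\dimH$ and $\dimP$ for Hausdorff and packing dimension;
see~\cite{Fal}.

For a transcendental entire function with a bounded set of singular values,
Stallard~\cite{Sta} proved that $\dimH J(f)>1$, and Rippon and
Stallard~\cite{RS} proved that $\dimP J(f)=2$. Bergweiler, Rippon and
Stallard~\cite[Theorems~1.4 and~1.5]{BRS} extended both results to
meromorphic functions with a logarithmic singularity over infinity. The main
theorem of their paper, \cite[Theorem~2.2]{BRS}, is a result of Wiman-Valiron
type which needs only a direct singularity. Neither statement about
dimension holds in that generality. Indeed, every transcendental entire
function has a direct singularity over infinity, and Bishop~\cite{Bis}
constructed one with $\dimH J(f)=\dimP J(f)=1$; see also Burkart~\cite{Bur}.

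Bishop's function has a \emph{Baker wandering domain}, that is, a component
of the Fatou set whose forward images eventually lie in bounded multiply
connected components which surround $0$ and tend to~$\infty$.
Bergweiler~\cite{BerP} showed that $\dimP(I(f)\cap J(f))=2$ if $f$ is entire,
has no such domain and satisfies
\begin{equation}\label{fast}
\lim_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}=\infty,
\end{equation}
where $M(r,f)$ is the maximum modulus. Bergweiler and
Rempe~\cite[Section~9]{BR} ask whether $\dimP I(f)=2$ for all transcendental
entire functions.

Our main result, Theorem~\ref{main} below, strengthens
\cite[Theorem~2.2]{BRS} as well as its later refinements by
Bergweiler~\cite{BerW} and Waterman~\cite{Wat}. It allows us to remove
\eqref{fast}, to admit poles, and to answer this question.

\begin{thm}\label{packing}
If a meromorphic function $f$ has a direct singularity over infinity, then
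$\dimP I(f)=2$. If, in addition, $f$ has no Baker wandering domain, then
$\dimP(I(f)\cap J(f))=2$.
\end{thm}

We turn to Hausdorff dimension. A compact set $X\subset\C$ is called
\emph{hyperbolic} if $f(X)\subset X$ and $|(f^n)'|>1$ on $X$ for some~$n$.
Such a set lies in $J(f)$. Bara\'nski, Karpi\'nska and Zdunik~\cite{BKZ} found
a hyperbolic set of dimension greater than $1$ for each function with a
logarithmic tract. Waterman~\cite{Wat} asked whether $\dimH J(f)>1$ as soon
as $f$ has a direct tract with an unbounded boundary component. (Tracts are
defined in Section~\ref{direct}.) He proved this for simply connected tracts,
assuming that there are arbitrarily large round annuli of a fixed modulus
which are free of singular values. We need no assumption on singular values
or connectivity.

\begin{thm}\label{hausdorff}
There is an absolute constant $c>0$ with the following property. Let $f$ be
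meromorphic with a direct singularity over infinity, and suppose that
$|f(z)|\le c|z|+O(1)$ on some unbounded connected set. Then every
neighbourhood of $\infty$ contains a hyperbolic set $X$ with $\dimH X>1$.
\end{thm}

\begin{cor}\label{cor}
Let $f$ be a meromorphic function having a direct tract with an unbounded
boundary component, or a transcendental entire function which is bounded on
a curve tending to~$\infty$. Then the points of $J(f)$ with bounded orbit form
a set of Hausdorff dimension greater than~$1$.
\end{cor}

This answers Waterman's question. Linear growth is the correct threshold in
Theorem~\ref{hausdorff}, since the statement is false for large~$c$; see
Example~\ref{ex2}. The constructions in \cite{BKZ,Wat} rely on univalent
branches of $f^{-1}$ of a definite size. Our proof works instead with bounded
Cauchy transforms, which can be composed with $f$ regardless of its critical
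points. It uses that $f$ is meromorphic outside the tract too, and we do not
claim that $X$ lies in the tract.

Section~\ref{direct} contains the statement of Theorem~\ref{main}, from which
we derive Theorem~\ref{packing} in Section~\ref{iteration}. In
Section~\ref{hyperbolic} we deduce Theorem~\ref{hausdorff} from a result about
functions meromorphic in an annulus, Theorem~\ref{annulus}. Two examples
follow in Section~\ref{examples}. Theorem~\ref{annulus} is proved in
Sections~\ref{cauchy}--\ref{proofannulus} and Theorem~\ref{main} in
Sections~\ref{growth}--\ref{proofmain}. These two proofs are independent of
each other.

\section{Wiman-Valiron discs in a direct tract}\label{direct}

We write $D(z,r)$ and $\overline D(z,r)$ for open and closed discs and $1_E$
for the characteristic function of~$E$. Integrals in which no measure is
shown are taken with respect to area. The letter $C$ stands for positive
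constants, which are absolute unless we say otherwise.

A meromorphic function $f$ has a \emph{direct singularity over infinity} if it
is transcendental and, for some $R>0$, some component of $\{z:|f(z)|>R\}$
contains no pole. Such a component is a direct tract in the following
sense~\cite[Definition~2.1]{BRS}.

\begin{defin}
Suppose that a domain $D\subset\C$ has piecewise smooth boundary and that
both $D$ and $\C\setminus D$ are unbounded. We call $D$ a \emph{direct tract}
of $f$ if $f$ is continuous on $\overline D$ and holomorphic in $D$ and if,
for some $R>0$, we have $|f|>R$ in $D$ and $|f|=R$ on $\partial D$.
\end{defin}

Put $v=\log(|f|/R)$ in $D$ and $v=0$ elsewhere. Then $v$ is subharmonic, so
$B(r)=\max_{|z|=r}v(z)$ is a convex function of $\log r$. Let $a(r)$ be its
right derivative with respect to $\log r$, and let $z_r$ be any point with
$|z_r|=r$ and $v(z_r)=B(r)$. By a theorem of Fuchs
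(see~\cite[Theorem~2.1]{BRS}),
\begin{equation}\label{fuchs}
\frac{B(r)}{\log r}\to\infty\quad\text{and}\quad a(r)\to\infty
\quad\text{as } r\to\infty.
\end{equation}
According to \cite[Theorem~2.2]{BRS}, if $\tau>\frac12$ and $r\to\infty$
outside a set $F$ of finite logarithmic measure (that is,
$\int_Fdr/r<\infty$), then $D(z_r,r/a(r)^\tau)$ lies in $D$, and in this disc
\begin{equation}\label{old}
f(z)\sim\left(\frac z{z_r}\right)^{a(r)}f(z_r)
\quad\text{and}\quad v(z)=B(|z|)+o(1).
\end{equation}
For entire functions, relations of this kind go back to Wiman, Valiron and
Macintyre; see~\cite{Hay}.

Let $t_0>0$ and let $\psi:[t_0,\infty)\to(0,\infty)$ be nondecreasing, with
\begin{equation}\label{psi}
\int_{t_0}^\infty\frac{dt}{\psi(t)}<\infty\quad\text{and}\quad\psi(t)\le t^2.
\end{equation}
The second condition is harmless, since passing to $\min\{\psi(t),t^2\}$
preserves the first and can only increase the two radii
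\[
\rho(r)=\frac1{\sqrt{\psi(a(r))}}\quad\text{and}\quad
\delta(r)=\frac{a(r)}{\psi(a(r))}.
\]
We have $\rho(r)\le\delta(r)$, and $\delta(r)\to0$ because
$t/\psi(t)\le2\int_{t/2}^tds/\psi(s)$. For $\zeta\in D$ put
$b(\zeta)=\zeta f'(\zeta)/f(\zeta)$.

\begin{thm}\label{main}
Let $D$ be a direct tract of $f$ and let $\psi$ be as above. There are a set
$F\subset[1,\infty)$ of finite logarithmic measure and, for $r\notin F$, sets
$G_r\subset D(z_r,r\delta(r))$ such that the following statements hold as
$r\to\infty$, $r\notin F$.
\begin{itemize}
\item[(a)] $\area G_r\sim\area D(z_r,r\delta(r))$.
\item[(b)] If $\zeta\in G_r$, then $D(\zeta,r\rho(r))\subset D$. Uniformly for
$\zeta\in G_r$ and $z\in D(\zeta,r\rho(r))$,
\[
f(z)\sim\left(\frac z\zeta\right)^{b(\zeta)}f(\zeta),\qquad
b(\zeta)\sim a(r),\qquad \log|f(\zeta)|\sim B(r).
\]
\item[(c)] We have $z_r\in G_r$ and $b(z_r)=a(r)$, and \eqref{old} holds in
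$D(z_r,r\rho(r))$.
\end{itemize}
If $\C\setminus D$ has no bounded component, then one can take
$G_r=D(z_r,r\delta(r))$.
\end{thm}

For instance, take $\psi(t)=t(\log t)^{1+\eps}$ with $\eps>0$. Where
\cite{BRS} provides one disc of radius $r/a(r)^\tau$, we find that all but a
vanishing proportion of the points within distance $r/(\log a(r))^{1+\eps}$ of
$z_r$ are centres of such discs.

The radius $r\rho(r)$ is due to Bergweiler~\cite{BerW}. He obtained the first
relation in \eqref{old} on $D(z_r,r\rho(r))$ under a regularity condition on
$\psi$, and showed by examples that the convergence of the integral in
\eqref{psi} is needed. Waterman~\cite[Section~3]{Wat} proved that a simply
connected tract contains $D(z_r,r/a(r)^\tau)$ for every $\tau>0$ and large
$r\notin F$, with a weaker approximation to $f$ there. Bergweiler's examples
have zeros in these larger discs, so in general $G_r$ cannot be the whole
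disc. For entire functions satisfying \eqref{fast}, a lower bound for the
area of a set where $f$ and $f'/f$ are large was found by other means
in~\cite{BerP}. Example~\ref{ex1} shows that $\delta(r)$ is close to optimal.

\section{Escaping points in a tract}\label{iteration}

The following result does not require $f$ to be defined outside
$\overline D$.

\begin{thm}\label{cantor}
Let $D$ be a direct tract of $f$ and let $1<t<2$. There is a compact set $X$
with $\dimP X\ge t$ such that $f^n(X)\subset D$ for all $n\ge0$ and
$f^n\to\infty$ on~$X$. Moreover, if an open set $U$ meets $X$, then there are
arbitrarily large circles about $0$ each of which is the image of a subset
of $U$ under an iterate of~$f$.
\end{thm}

As in Eremenko's construction of escaping points~\cite{Ere}, and in
\cite{BerP,BRS,RS}, we pull back through a sequence of discs. In
\cite{BerP} preimages are counted only at the last step, and \eqref{fast}
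makes the earlier steps negligible. We keep all the preimages at every step.

\begin{la}\label{children}
There exists $x_0$ such that, whenever $\re p\ge x_0$, there are finitely many
points $p_j$ with $\re p_j\ge\re p+1$ and univalent maps
$g_j:D(p_j,20)\to D(p,10)$ with pairwise disjoint images which satisfy
\[
e^{g_j(w)}\in D,\qquad f(e^{g_j(w)})=e^w,\qquad |g_j'|\le\tfrac12,\qquad
\sum_j\inf|g_j'|^t\ge2.
\]
\end{la}

\begin{proof}
Fix $0<\tau<1-t/2$ and apply Theorem~\ref{main} with $\psi(x)=x^{1+\tau}$.
If $\re p$ is large, there exists $r\notin F$ with $|\log r-\re p|\le1$.
Dropping the argument $r$, we have $\delta=a^{-\tau}$ and $a\rho\to\infty$.
A branch of the logarithm maps $D(z_r,r\delta)$ into $D(p,5)$, and the image
of $G_r$ has area at least $\delta^2$. In this image choose a maximal set of
points $w_j$ with mutual distances at least $200/a$. Their number is at
least $(a\delta)^2/(200^2\pi)$.

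In $D(w_j,\rho/2)$ there is a branch $L_j(w)$ of $\log f(e^w)$, and with
$p_j=L_j(w_j)$ we have
\[
L_j(w)=p_j+b(e^{w_j})(w-w_j)+o(1).
\]
By Cauchy's estimate, $L_j'\sim a$ in $D(w_j,100/a)$. Thus $\re L_j'>0$ there,
so $L_j$ is univalent in this disc, and by Koebe's one-quarter theorem the
image contains $D(p_j,20)$. Let $g_j$ be the inverse. Then $|g_j'|\sim1/a$ and
so $\sum_j\inf|g_j'|^t\ge a^{2-2\tau-t}/C\to\infty$. Finally,
$\re p_j\sim B(r)$, so that $\re p_j\ge\re p+1$ by \eqref{fuchs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cantor}]
Apply Lemma~\ref{children} to $p=x_0$, then to each $p_j$, and so on.
Composition gives, for each $n$, a finite family $\mathcal G_n$ of univalent
maps $g:D(p_g,20)\to D(x_0,10)$ with disjoint images, where $|g'|\le2^{-n}$
and $\re p_g\ge x_0+n$. Put
\[
Q_g=g(\overline D(p_g,10)),\qquad r_g=\inf|g'|,\qquad
X_0=\bigcap_{n\ge1}\bigcup_{g\in\mathcal G_n}Q_g.
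\]
Each $Q_g$ contains a point $x_g\in X_0$, and by Koebe's theorem the image of
$g$ contains $D(x_g,r_g)$.

Let $V$ be an open set meeting $X_0$. Then $V$ contains some $Q_h$. The
descendants $g$ of $h$ after $n$ further steps yield disjoint discs
$D(x_g,r_g)$, centred in $X_0\cap V$, with $\sum r_g^t\ge2^nr_h^t$. If the
upper box dimension of $X_0\cap V$ were less than some $s<t$, then only
$O(2^{ks})$ of these discs could have radius in $(2^{-k-1},2^{-k}]$, and
$\sum r_g^t$ would be bounded independently of~$n$. So this dimension is at
least $t$ for every such~$V$. By Baire's theorem $\dimP X_0\ge t$;
see~\cite[Chapter~3]{Fal}.

Take $X=\exp X_0$. The other assertions hold because, for
$g\in\mathcal G_n$, the set $Q_g$ has diameter at most $20\cdot2^{-n}$, while
$f^n(\exp Q_g)=\exp\overline D(p_g,10)$, and this set contains the circle of
radius $e^{\re p_g}$ about~$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{packing}]
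The set $X$ of Theorem~\ref{cantor} lies in $I(f)$. If there is no Baker
wandering domain, then $J(f)$ has an unbounded component
by~\cite[Theorem~1.3]{BRS} and hence meets all large circles about~$0$. Since
$J(f)$ is closed and backward invariant, it then contains~$X$. Now let
$t\to2$.
\end{proof}

\section{Hyperbolic sets of dimension greater than one}\label{hyperbolic}

Theorem~\ref{hausdorff} rests on the following criterion.

\begin{thm}\label{annulus}
There is an absolute constant $\Lambda>1$ with the following property. Let $f$
be meromorphic in an open set $W$ containing the annulus
$A=\{z:r\le|z|\le\Lambda r\}$. Suppose that $A$ contains two curves, each
joining its boundary circles, such that $|f|\le r$ on the first and
$|f|\ge\Lambda r$ on the second. Then $W$ contains a hyperbolic set $X$ with
$\dimH X>1$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{hausdorff}]
Put $c=1/(2\Lambda)$. For some $M$ the open set $\{z:|f(z)|<c|z|+M\}$ has an
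unbounded component. For all large $r$ it contains a curve crossing $A$, and
on this curve $|f|\le r/2+M\le r$.

Let $D$ be a direct tract of $f$ and let $K>\max\{B(1),\log(\Lambda/R)\}$.
The open set $\{z:|z|>1,\ v(z)-\log|z|>K\}$ is nonempty by \eqref{fuchs}, and
its components are unbounded by the maximum principle. It lies in $D$, and
$|f(z)|>\Lambda|z|$ on it. This gives the second curve for all large~$r$. Now
apply Theorem~\ref{annulus} with $W=\{z:|z|>r/2\}$.
\end{proof}

Corollary~\ref{cor} follows, since $|f|$ is constant on the boundary of a
tract.

\begin{rem}
Theorem~\ref{annulus} gives the same conclusion for every meromorphic
function $f$ such that $0$ and $\infty$ are asymptotic values of $f(z)/z$,
even if $f$ has no direct singularity.
\end{rem}

\section{Examples}\label{examples}

\begin{ex}\label{ex1}
The function $\exp(\exp z)$ has the direct tract
$\{x+iy:|y|<\pi/2,\ e^x\cos y>1\}$, with $z_r=r$ and $a(r)=re^r$. For
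$\psi(t)=\frac12t\log t$ we get $r\delta(r)\to2>\pi/2$, so a fixed proportion
of $D(z_r,r\delta(r))$ lies outside the tract. Thus Theorem~\ref{main} fails
for this $\psi$, although it holds for $\psi(t)=t\log t\,(\log\log t)^{2}$.
\end{ex}

\begin{ex}\label{ex2}
Let $\lambda$ be a large integer and put
\[
f(z)=\lambda\left(z\cos\pi z-\frac{\sin\pi z}\pi\right)+\frac12,
\quad\text{so that}\quad f'(z)=-\lambda\pi z\sin\pi z.
\]
Then $|f(x)|\le2\lambda x$ for $x\ge1$. We show that every hyperbolic set
$X\subset\{z:|z|>\lambda^4\}$ has $\dimH X\le1$, so Theorem~\ref{hausdorff}
fails for $c=2\lambda$.

Let $V$ be the open set where $|z|$, $|f(z)|$ and $|f^2(z)|$ all exceed
$\lambda^4$. Then $|z\sin\pi z|\ge1$ for $z\in V$. For otherwise
$|z-k|\le1/|k|$ for some integer $k$, whence $|f(z)-f(k)|\le C\lambda/|k|$ and
$|f^2(z)-f^2(k)|\le C\lambda^3$. This is impossible, since
$f(k)=\pm\lambda k+\frac12$ and thus $|f^2(k)|\le\lambda$.

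Fix $w$ with $|w|>\lambda^4$, put $\xi=(w-\frac12)/\lambda$ and consider the
solutions $z=x+iy\in V$ of $f(z)=w$. They satisfy
\[
|z^2-\xi^2|=\left|z^2\sin^2\pi z+\frac{2z}\pi\sin\pi z\cos\pi z
-\frac{\sin^2\pi z}{\pi^2}\right|\le3|z\sin\pi z|^2
\]
and hence $|f'(z)|\ge\lambda(1+|z^2-\xi^2|)^{1/2}$. The function $f-w$ lies in
the span of $1$, $e^{\pm i\pi z}$ and $ze^{\pm i\pi z}$, which is invariant under
translation. By compactness and Hurwitz's theorem it has at most $C$ zeros in
any disc of radius~$1$. If $|y|\ge1$, then $|\xi|$ is comparable to
$|z|e^{\pi|y|}$. It follows that each vertical strip of width $1$ contains at
most $C$ solutions, and that $|y|\le C$ when $|z|>|\xi|/2$. Group the
solutions with $|z|\le|\xi|/2$ by the integer part of $|x|$, and the others by
the integer part of $\bigl||z|-|\xi|\bigr|$. This gives
\begin{align*}
\sum_{z\in V,\ f(z)=w}\frac{|z|^{-1/2}}{|f'(z)|}
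&\le\frac C\lambda\Biggl(\sum_{1\le n\le|\xi|}\frac1{|\xi|\sqrt n}
+\frac1{\sqrt{|\xi|}}+\sum_{n\ge1}\frac1{(|\xi|+n)\sqrt n}\Biggr)\\
&\le\frac C{\sqrt{\lambda|w|}}\le\frac12|w|^{-1/2}.
\end{align*}
Now cover $X$ by finitely many small discs with centres in~$X$. The branches
of $f^{-n}$ along orbits in $X$ have bounded distortion on these discs, and all
intermediate images lie in a fixed bounded subset of~$V$. The images cover
$X$, and by iterating the last estimate we see that the sum of their diameters
is $O(2^{-n})$. Hence $\dimH X\le1$.
\end{ex}

\section{Some estimates of Cauchy transforms}\label{cauchy}

Let $L^\infty_c$ be the space of bounded measurable functions on $\C$ with
bounded support. We call its nonnegative elements \emph{weights}. For
$\sigma\in L^\infty_c$ the Cauchy transform
\[
\Ca\sigma(z)=\frac1\pi\int\frac{\sigma(\zeta)}{z-\zeta}\,dA(\zeta)
\]
is the unique continuous function which vanishes at $\infty$ and satisfies
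$\db\Ca\sigma=\sigma$ in the sense of distributions. It belongs to
$W^{1,2}_{\mathrm{loc}}$, and $\int\mu\,\Ca\sigma=-\int\sigma\,\Ca\mu$ for
$\mu\in L^\infty_c$. For a weight $\omega$ we define
\[
\Gamma(\omega)=\sup\left\{\left|\int\sigma\right|:\
|\sigma|\le\omega,\ |\Ca\sigma|\le1\right\}.
\]
This variant of analytic capacity is monotone in $\omega$ and satisfies
$\Gamma(\omega)\le\int\omega$. The first lemma is a form of the duality of
Garabedian and Havinson.

\begin{la}\label{dual}
For every weight $\omega$,
\[
\Gamma(\omega)=\inf_{\mu\in L^\infty_c}
\left(\int|\mu|+\int|1-\Ca\mu|\,\omega\right).
\]
\end{la}

\begin{proof}
Denote the infimum by~$d$. The identity
$\int\sigma=\int\sigma(1-\Ca\mu)-\int\mu\,\Ca\sigma$ shows that
$\Gamma(\omega)\le d$. In $L^1(dA)\oplus L^1(\omega\,dA)$, with the sum norm,
$d$ is the distance from $(0,1)$ to the subspace of pairs $(\mu,\Ca\mu)$. By the
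Hahn-Banach theorem there are functions $b_1,b_2$ of modulus at most $1$ with
$\int b_2\omega=d$ and $\int b_1\mu+\int b_2\omega\,\Ca\mu=0$ for all~$\mu$. For
$\sigma=b_2\omega$ the last condition says that $\Ca\sigma=b_1$ almost
everywhere. Hence $\Gamma(\omega)\ge d$.
\end{proof}

\begin{la}\label{finite}
Let $P\subset\C$ be finite and let $\eta>0$. Then $P$ has an open
neighbourhood $U$ such that
$\Gamma(\omega)\le6\,\Gamma(\omega1_{\C\setminus U})+\eta$ for all
weights~$\omega$.
\end{la}

\begin{proof}
Let $U=\bigcup_{p\in P}D(p,s)$, with $s$ small. Choose a smooth function
$0\le\theta\le1$ which vanishes on $U$, equals $1$ outside the discs $D(p,2s)$
and satisfies $|\db\theta|\le1/s$. If $s$ is small enough, then
\[
\int|\db\theta|\le\eta\quad\text{and}\quad
\frac1\pi\int\frac{|\db\theta(z)|}{|z-\zeta|}\,dA(z)\le5
\quad\text{for all }\zeta,
\]
since the disc nearest to $\zeta$ contributes at most $4$ and the others
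$O(s)$. Given $\mu\in L^\infty_c$, put $q=1-\Ca\mu$ and
$\nu=\theta\mu-q\,\db\theta$. Then $1-\Ca\nu=\theta q$, and Fubini's theorem gives
$\int|\nu|\le6\int|\mu|+\eta$. Now apply Lemma~\ref{dual}.
\end{proof}

We need three facts about the analytic capacity $\gamma$ of compact sets. The
first is the classical bound $\gamma(K)\ge\frac14\diam K$ for a continuum~$K$.
The other two are theorems of Tolsa (see~\cite{Tol1} and
\cite[Chapters~4 and~6]{Tol2}): for compact sets $K_1,K_2$, for
$\mu\in L^\infty_c$ and for $\lambda>0$,
\[
\gamma(K_1\cup K_2)\le C(\gamma(K_1)+\gamma(K_2))\quad\text{and}\quad
\gamma(\{z:|\Ca\mu(z)|\ge\lambda\})\le\frac C\lambda\int|\mu|.
\]
Together they give the following result.

\begin{la}\label{tolsa}
Let $\mu,\nu\in L^\infty_c$ and $\lambda>0$. If
$\max\{|\Ca\mu|,|\Ca\nu|\}\ge\lambda$ at every point of a continuum $K$, then
$\diam K\le C\lambda^{-1}\int(|\mu|+|\nu|)$.
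\end{la}

\begin{la}\label{transfer}
There is an absolute constant $\eps_0\in(0,1)$ with the following property.
Let $G$ be continuous in $\Omega=\{z:s<|z|<2s\}$, with $|G|\le2$ and with
bounded distributional derivative $\db G$. Suppose that $\Omega$ contains two
curves, each joining $|z|=1.2s$ to $|z|=1.8s$, such that $|G|\le\eps_0$ on the
first and $|G-1|\le\eps_0$ on the second. Then
$\Gamma(|\db G|1_\Omega)\ge\eps_0s$.
\end{la}

\begin{proof}
By scaling we may take $s=1$. Suppose that there are counterexamples $G_n$
for constants $\eps_n\to0$. Fix a smooth function $0\le\chi\le1$, with compact
support in $\Omega$, which equals $1$ on $\Omega'=\{z:1.1<|z|<1.9\}$. As in
Vitushkin's localization method, write
\[
\chi G_n=T_n+H_n,\qquad T_n=\Ca(\chi\,\db G_n),\qquad H_n=\Ca(G_n\db\chi).
\]
Then $|H_n|\le C$ and therefore $|T_n|\le C$. The functions $H_n$ are
holomorphic in $\Omega'$, and we may assume that they converge there locally
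uniformly to a function~$H$.

By Lemma~\ref{dual} there is $\mu_n\in L^\infty_c$ such that $q_n=1-\Ca\mu_n$
satisfies $\int|\mu_n|+\int_\Omega|q_n\db G_n|<\eps_n$. The product rule gives
$q_nT_n=\Ca\nu_n$, where $\nu_n=q_n\chi\,\db G_n-T_n\mu_n$. Thus
\[
T_n=\Ca\nu_n+T_n\,\Ca\mu_n\quad\text{and}\quad\int(|\mu_n|+|\nu_n|)\le C\eps_n.
\]
By Lemma~\ref{tolsa}, with $\lambda=\eps_n^{1/2}$, every arc of diameter
$\eps_n^{1/3}$ contains a point where $|T_n|\le C\eps_n^{1/2}$, provided $n$ is
large.

Let $1.2\le t\le1.8$. We apply this to a subarc of the first curve which meets
the circle $|z|=t$, and obtain points $z_n$ with $|z_n|\to t$ and
$H_n(z_n)=G_n(z_n)-T_n(z_n)\to0$. So $H$ has a zero on each of these circles,
and hence $H\equiv0$. In the same way the second curve gives $H\equiv1$, a
contradiction.
\end{proof}

\section{A lemma on iterated function systems}

For rational maps, the passage from sums over preimages to hyperbolic sets
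is due to Przytycki, Rivera-Letelier and Smirnov~\cite{PRS}. We need a local
statement, and give a direct proof. The records used in it are the hyperbolic
times of Alves~\cite{Alv}.

\begin{la}\label{closing}
Let $f$ be holomorphic in an open set $W$, and let $Y\subset W$ be a compact set
on which $f'\ne0$. Let $Y_n$ be the set of points $z$ with $f^k(z)\in Y$ for
$0\le k<n$. If there exists $\kappa>0$ such that
\begin{equation}\label{integral}
\int_{Y_n}|(f^n)'|\ge\kappa2^n\quad\text{for all }n\in\N,
\end{equation}
then $W$ contains a hyperbolic set $X$ with $\dimH X>1$.
\end{la}

\begin{proof}
Here constants may depend on $f$, $W$ and~$Y$. Put $\theta=\frac32$. A
\emph{segment} of length $n$ is a finite orbit $z,f(z),\dots,f^n(z)$ with
$z\in Y_n$, and its \emph{size} is $1/|(f^n)'(z)|$. We call
$k\in\{0,\dots,n\}$ a \emph{record} if
\[
\theta^{-k}|(f^k)'(z)|\ge\theta^{-i}|(f^i)'(z)|\quad\text{for }0\le i\le k.
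\]
The segment is \emph{expanding} if $n$ is a record, that is, if
$|(f^k)'(f^{n-k}(z))|\ge\theta^k$ for $0\le k\le n$.

By compactness there are $d_0,M_0>0$ such that, for each $y\in Y$, the branch $g$
of $f^{-1}$ taking $f(y)$ to $y$ maps $D(f(y),d_0)$ univalently into $W$, with
$|g''/g'|\le M_0$. Fix $d>0$ with $8d\le d_0$ and $24dM_0\le\log2$. For an
expanding segment of length $n$ ending at $w$, and for $k\le n$, the branch $g_k$
of $f^{-k}$ along the segment is univalent in $D(w,4d)$, and there
\begin{equation}\label{distortion}
\tfrac12|g_k'(w)|\le|g_k'|\le2|g_k'(w)|\le2\theta^{-k}.
\end{equation}
Indeed, if this holds up to an index $k<n$, then
$|g_i-g_i(w)|<8d\theta^{-i}$ for $i\le k$. So $g_{k+1}$ is defined, and
$\log|g_{k+1}'|$ differs from its value at $w$ by at most
$8dM_0\sum_{i\ge0}\theta^{-i}\le\log2$.

For fixed $n$ and $w$, distinct expanding segments give branches $g_n$ with
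disjoint images, all lying in a fixed bounded set. Comparing areas, we find
that the squares of their sizes have sum at most~$C$. Hence, for every $T>0$,
\begin{equation}\label{area}
\text{those of size at least $1/T$ have total size at most $CT$.}
\end{equation}

Partition $Y\cup f(Y)$ into finitely many, say $q$, \emph{cells} of diameter
less than~$d$. Put $M=\max_Y|f'|$. Call an expanding segment of length $n\ge1$
\emph{slow} if its size is at least $1/(M\theta^n)$, and call it a \emph{loop}
if it begins and ends in the same cell. We claim that for some $n\ge6$ and
some $w$ the loops of length $n$ ending at $w$ have total size greater
than~$2$.

Suppose not. We use \eqref{area} for the slow segments and for the loops of
length less than~$6$. It follows that, for all $n$ and $w$, the loops and slow
segments of length $n$ ending at $w$ have total size at most $C\theta^n$.

The part of a segment between two records $k<l$ is expanding. If the records
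are consecutive, then it is slow, because in that case
$|(f^{l-1-k})'(f^k(z))|\le\theta^{l-1-k}$. Given an expanding segment, start at
the record $0$ and move to the last record at which the orbit is in the same
cell. Unless this is the end, move on to the next record, and repeat. No cell
is used twice, so this cuts the segment into at most $2q$ pieces, each of them
slow or a loop. Sizes multiply under concatenation, and there are at most
$(n+1)^{2q}$ choices for the lengths of the pieces. Summing backwards from $w$,
we see that the expanding segments of length $n$ ending at $w$ have total size
at most $C(n+1)^{2q}\theta^n$.

Let $E_n$ be the set of initial points of expanding segments of length $n$, with
$E_0=Y$. The substitution $w=f^n(z)$ gives
\[
\int_{E_n}|(f^n)'|=\int_{Y\cup f(Y)}\ \sum_{z\in E_n,\ f^n(z)=w}
\frac{dA(w)}{|(f^n)'(z)|}\le C(n+1)^{2q}\theta^n.
\]
If $z\in Y_n$ and $k\le n$ is its last record, then $z\in E_k$ and
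$|(f^n)'(z)|\le\theta^{n-k}|(f^k)'(z)|$. Hence
$\int_{Y_n}|(f^n)'|\le C(n+1)^{2q+1}\theta^n$, contrary to \eqref{integral}. This
proves the claim.

Let $h_1,\dots,h_m$ be the branches of $f^{-n}$ along the loops given by the
claim. We have $|h_i(w)-w|<d$, and \eqref{distortion} gives $|h_i'|\le\frac14$
and $\sum_i\inf|h_i'|>1$. So the $h_i$ map $\overline D(w,2d)$ into itself, with
disjoint images, and $\sum_i\inf|h_i'|^s\ge1$ for some $s>1$. By Bowen's
formula~\cite[Section~9.1]{PU} the limit set $X_0$ of this system has
$\dimH X_0\ge s$. The set $X=\bigcup_{k=0}^{n-1}f^k(X_0)$ is hyperbolic and lies
in~$W$.
\end{proof}

\section{Proof of Theorem~\ref{annulus}}\label{proofannulus}

We obtain \eqref{integral} by averaging bounded Cauchy transforms over many
scales and composing the average with~$f$. A related idea appears in the work of
Gao and Xu~\cite{GX} on rational maps, where sums of $1/|(f^n)'|$ are bounded
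below by pushing forward rational one-forms.

With $\eps_0$ as in Lemma~\ref{transfer}, put $\kappa=\eps_0/10$. Choose
$N\in\N$ so large that $\eps=30/(N\kappa)$ satisfies $\eps\le\eps_0/2$, and put
$\Lambda=2^N$. After a linear conjugation we have $r=1$. For $0\le j<N$ let
$A_j=\{z:2^j<|z|<2^{j+1}\}$.

Since $f$ is not constant on $A$, the set $P$ of zeros of $f'$ in $A$ is finite.
Let $U$ be given by Lemma~\ref{finite} with $\eta=\eps_0/4$. The set
\[
Y=\{z\in A\setminus U:f(z)\in A\}
\]
is compact and contains no poles or critical points. Define $Y_n$ as in
Lemma~\ref{closing}, and put $\omega_0=1_A$ and
$\omega_n=2^{-n}|(f^n)'|1_{Y_n}$ for $n\ge1$. Then
\begin{equation}\label{recursion}
\omega_{n+1}=\tfrac12|f'|\,(\omega_n\circ f)\,1_{A\setminus U},
\end{equation}
where the right-hand side is read as $0$ when $f(z)\notin A$. We prove by
induction that
\begin{equation}\label{induction}
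\Gamma(\omega_n1_{A_j})>\kappa2^j\quad\text{for }0\le j<N.
\end{equation}
For $n=0$ take $\sigma=2^{-j}1_\Delta$, where $\Delta\subset A_j$ is a disc of
radius $2^{j-1}$. Then $|\Ca\sigma|\le\frac12$ and $\int\sigma=\pi2^{j-2}$, as
required.

Assume \eqref{induction} for some~$n$. Then there are functions $\sigma_j$ with
$|\sigma_j|\le\omega_n1_{A_j}$, $|\Ca\sigma_j|\le1$ and $\int\sigma_j=\kappa2^j$.
Put
\[
\varphi_j(w)=\frac{\pi w}{\kappa2^j}\,\Ca\sigma_j(w)\quad\text{and}\quad
\varphi=\frac1N\sum_{j=0}^{N-1}\varphi_j.
\]
We have $|\varphi_j(w)|\le\pi|w|/(\kappa2^j)$ for all~$w$. Moreover, $\varphi_j$ is
holomorphic for $|w|>2^{j+1}$, with $\varphi_j(\infty)=1$. So Schwarz's lemma
yields
\[
|\varphi_j(w)-1|\le\frac8\kappa\,\frac{2^{j+1}}{|w|}\quad\text{for }|w|\ge2^{j+1}.
\]
Let $k(w)$ be the number of indices $j\in\{0,\dots,N-1\}$ with $2^{j+1}\le|w|$.
Summing two geometric series, we obtain
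\[
\left|\varphi(w)-\frac{k(w)}N\right|\le\frac{4\pi+16}{N\kappa}\le\eps.
\]
Thus $|\varphi|\le2$ everywhere, $|\varphi(w)|\le\eps$ for $|w|\le1$, and
$|\varphi(w)-1|\le\eps$ for $|w|\ge\Lambda$. Since the $A_j$ are disjoint, we also
have
\[
|\db\varphi|\le\frac{2\pi}{N\kappa}\,\omega_n\le\tfrac12\omega_n.
\]

The function $G=\varphi\circ f$ is continuous on $A$ and holomorphic near the
poles of~$f$. Elsewhere $\db G=(\db\varphi\circ f)\overline{f'}$, as one sees by
mollifying~$\varphi$. On the first curve of the theorem $|G|\le\eps$, and on the
second $|G-1|\le\eps$. Hence Lemma~\ref{transfer} applies in every $A_j$ and gives
\[
\Gamma\left(\tfrac12|f'|(\omega_n\circ f)1_{A_j}\right)
\ge\Gamma(|\db G|1_{A_j})\ge\eps_02^j.
\]
By \eqref{recursion} and the choice of $U$,
\[
\Gamma(\omega_{n+1}1_{A_j})\ge\frac16\left(\eps_02^j-\frac{\eps_0}4\right)
\ge\frac{\eps_0}8\,2^j>\kappa2^j.
\]
This proves \eqref{induction}. In particular $\int\omega_n\ge\kappa$ for all $n$,
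which is \eqref{integral}. The theorem follows from Lemma~\ref{closing}, applied
to $W$ with the poles removed.\qed

\section{A growth lemma}\label{growth}

We return to the notation of Section~\ref{direct}, and abbreviate $a(r)$, $B(r)$,
$\rho(r)$ and $\delta(r)$ to $a$, $B$, $\rho$ and~$\delta$. Note that
$\delta^2/\rho^2=a\delta$. The next result replaces the lemmas of
Borel-Nevanlinna type in \cite{BerW,BRS}. It controls all scales up to $\delta$
at once.

\begin{la}\label{convex}
There are a set $F$ of finite logarithmic measure and a positive function
$\eta=\eta(r)$ tending to $0$ such that, for large $r\notin F$,
\begin{equation}\label{quadratic}
B(re^h)\le B+ah+\eta\,\frac{h^2}{\rho^2}
\quad\text{for real $h$ with }|h|\le\frac\delta{2\eta}.
\end{equation}
Moreover, $a\delta=o(B)$ as $r\to\infty$, $r\notin F$.
\end{la}

\begin{proof}
For large $x$, say $x\ge x_0$, put
\[
T(x)=-\int_{a(e^x)}^\infty\frac{dt}{\psi(t/2)},
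\]
and put $T(x)=T(x_0)$ for $x<x_0$. Then $T$ is nondecreasing and bounded. We
apply the Hardy-Littlewood maximal inequality to the finite measure~$dT$. For each
$k\in\N$ it gives a set $E_k$ of finite measure such that
$|T(x+h)-T(x)|\le|h|/k$ for $x\notin E_k$ and all~$h$. Choose $x_k$ increasing to
$\infty$ such that $E_k\cap[x_k,\infty)$ has measure at most $2^{-k}$, and let
\[
F=\exp\bigcup_k\bigl(E_k\cap[x_k,x_{k+1})\bigr).
\]
For $x=\log r\in[x_k,x_{k+1})$ put $\eta=\max\{1/k,\delta\}$.

Let $r\notin F$ be large and let $|h|\le\delta/(2\eta)$, so that $|h|\le\frac12$.
Since $\psi(t/2)\le\psi(a)$ for $t\le2a$, we have
\[
\min\{|a(re^h)-a|,\,a\}\le\psi(a)\,|T(x+h)-T(x)|\le\eta\psi(a)|h|\le\frac a2.
\]
Hence $|a(re^h)-a|\le\eta|h|/\rho^2$, and \eqref{quadratic} follows by
integration. For $h=-\delta/(2\eta)$ it gives $0\le B-a\delta/(4\eta)$, which
proves the last assertion.
\end{proof}

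\section{Proof of Theorem~\ref{main}}\label{proofmain}

Let $F$ and $\eta$ be as in Lemma~\ref{convex}. We add a bounded interval to $F$
so that $r$ may be assumed large, and all asymptotic statements refer to
$r\to\infty$, $r\notin F$. Following \cite[Section~12]{BRS}, but in logarithmic
coordinates, we consider the subharmonic function
\[
u(h)=v(z_re^h)-B-a\re h.
\]
By \eqref{quadratic},
\begin{equation}\label{upper}
u(0)=0\quad\text{and}\quad u(h)\le\eta\frac{|h|^2}{\rho^2}
\quad\text{for }|h|\le100\delta.
\end{equation}
Let $Z=\{h:z_re^h\notin D\}$. Off $Z$, the function $u$ is locally the real part of
\[
g(h)=\log\frac{f(z_re^h)}{f(z_r)}-ah.
\]
Although $g$ may be multivalued, its derivative $g'(h)=b(z_re^h)-a$ is not.

\medskip
\emph{Step 1. The Riesz decomposition.}
Let $s$ be either $\rho$ or $\delta$, and put $m=10^4\eta s^2/\rho^2$. Then $u\le m$
in $\overline D(0,100s)$, and $m\le10^4\eta a\delta=o(B)$. Let $\mu$ be the
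restriction of the Riesz measure $\Delta u/(2\pi)$ to $D(0,20s)$. It is supported
on $Z$, and by Jensen's formula its total mass satisfies
$\|\mu\|\le m/\log5\le m$. We have
\begin{equation}\label{riesz}
u(h)=\int\log\frac{|h-\xi|}s\,d\mu(\xi)+H(h),\qquad
|H|\le Cm\ \text{ in }\overline D(0,10s),
\end{equation}
with $H$ harmonic in $D(0,20s)$. To see the bound, note that the least harmonic
majorant $H_0$ of $u$ in $D(0,20s)$ satisfies $H_0\le m$ and $H_0(0)\ge0$. So
$|H_0|\le2m$ in $\overline D(0,10s)$ by Harnack's inequality. Also, for
$|h|\le10s$ the Green function of $D(0,20s)$ differs from $\log(s/|h-\xi|)$ by at
most $\log30$.

\medskip
\emph{Step 2. The complement of the tract.}
We show that $Z\cap\overline D(0,9s)$ is covered by $n$ discs, with radii
$r_1,\dots,r_n$, where
\begin{equation}\label{cover}
n\le m\quad\text{and}\quad\sum_{i=1}^nr_i=o(s).
\end{equation}
On $Z\cap\overline D(0,10s)$ we have $u\le-B+10a\delta=-(1-o(1))B$, so there the
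integral in \eqref{riesz} is less than $-B/2$. On the other hand, Cartan's
lemma~\cite[Lecture~11]{Lev} says that for $0<t<1$ this integral is at least
$\|\mu\|\log(t/e)$ outside a union of discs whose radii have sum at most $5ts$.
Take $t=\exp(-B/(4m))$. Then $t=o(1)$ and $\|\mu\|\log(t/e)\ge-B/4-m>-B/2$. So
the compact set $Z\cap\overline D(0,10s)$ is covered by finitely many closed discs
whose radii have sum $o(s)$. Two discs which meet lie in one disc whose radius is
the sum of their radii, so we may assume that the discs are disjoint.

Retain those which meet $Z\cap\overline D(0,9s)$. If we enlarge them slightly, they
remain disjoint and inside $D(0,10s)$, and their boundaries avoid~$Z$. We now use
the integrality argument of \cite[Lemmas~9.1 and~9.2]{BRS}. By Green's formula, the
$\mu$-measure of each enlarged disc is the winding number of $f(z_re^h)$ about $0$
along its boundary, and hence an integer. It is not zero, since $v(z_re^h)$ is
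positive on the boundary and vanishes somewhere inside, and so is not harmonic.
Therefore $n\le\|\mu\|\le m$, and \eqref{cover} is proved. Note also that $n=0$ if
$\C\setminus D$ has no bounded component.

\medskip
\emph{Step 3. The point $z_r$.}
Take $s=\rho$. Then $m=o(1)$, so $n=0$ and $Z$ does not meet $\overline D(0,9\rho)$.
For the branch of $g$ with $g(0)=0$, the Borel-Carath\'eodory inequality and
\eqref{upper} give $g=o(1)$ in $D(0,2\rho)$. Together with \eqref{quadratic} this
yields \eqref{old} in $D(z_r,r\rho)$. Moreover, \eqref{upper} forces $g'(0)=0$, that
is, $b(z_r)=a$. Thus the assertions of (b) hold for $\zeta=z_r$, and (c) holds once
we include $z_r$ in~$G_r$.

\medskip
\emph{Step 4. The other centres.}
Take $s=\delta$, so that $m=o(\delta^2/\rho^2)=o(a\delta)$. Let $W$ be the set of
points of $D(0,2\delta)$ at distance greater than $4\rho$ from~$Z$. By \eqref{cover},
and since $\rho\le\delta$,
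\begin{equation}\label{W}
\area(D(0,2\delta)\setminus W)\le\pi\sum_{i=1}^n(r_i+4\rho)^2
\le2\pi\Bigl(\sum_{i=1}^nr_i\Bigr)^2+32\pi m\rho^2=o(\delta^2).
\end{equation}
In $\Omega=D(0,9\delta)\setminus Z$ we may differentiate \eqref{riesz}, and obtain
\[
g'(h)=\int\frac{d\mu(\xi)}{h-\xi}+O\Bigl(\frac m\delta\Bigr),\qquad
g''(h)=-\int\frac{d\mu(\xi)}{(h-\xi)^2}+O\Bigl(\frac m{\delta^2}\Bigr).
\]
Fubini's theorem gives
\begin{equation}\label{first}
\int_\Omega|u|\le Cm\delta^2=o(B\delta^2)\quad\text{and}\quad
\int_\Omega|g'|\le Cm\delta=o(a\delta^2).
\end{equation}
For $g''$ we use the weak type inequality of Calder\'on and
Zygmund~\cite[Chapter~II]{Ste}, which extends from functions to measures by
mollification. It says that the set of $h\notin Z$ where
$|\int(h-\xi)^{-2}d\mu(\xi)|>\lambda$ has area at most $C\|\mu\|/\lambda$. Hence
\begin{equation}\label{second}
\int_\Omega|g''|^{1/2}\le C\sqrt m\,\delta
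+C\int_0^\infty\min\Bigl\{\delta^2,\frac m\lambda\Bigr\}\frac{d\lambda}{\sqrt\lambda}
\le C\sqrt m\,\delta=o\Bigl(\frac{\delta^2}\rho\Bigr).
\end{equation}
For $h\in W$ put $S(h)=\max_{|k|\le2\rho}|g''(h+k)|$. Since
$D(h,4\rho)\subset\Omega$ and $|g''|^{1/2}$ is subharmonic in $\Omega$,
\[
S(h)^{1/2}\le\frac C{\rho^2}\int_{D(h,4\rho)}|g''|^{1/2}.
\]
We integrate this over $W$ and use \eqref{first} and \eqref{second}. It follows that
the function
\[
Q=\frac{|u|}B+\frac{|g'|}a+\rho S^{1/2}
\]
satisfies $\int_WQ\le\beta^2\delta^2$ for some positive $\beta=\beta(r)\to0$. By
\eqref{W} and Chebyshev's inequality, the set $W'=\{h\in W:Q(h)\le\beta\}$ fills
$D(0,2\delta)$ up to area $o(\delta^2)$. So (a) holds for
\[
G_r=\{z_r\}\cup\bigl(D(z_r,r\delta)\cap z_r\exp W'\bigr).
\]

Let $\zeta=z_re^h$ with $h\in W'$. Then $b(\zeta)=a+g'(h)\sim a$ and
\[
\log|f(\zeta)|=\log R+B+a\re h+u(h)\sim B.
\]
For $|k|\le2\rho$ we have $\zeta e^k\in D$, and Taylor's formula gives
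\[
\left|\log\frac{f(\zeta e^k)}{f(\zeta)}-b(\zeta)k\right|
=|g(h+k)-g(h)-g'(h)k|\le2\rho^2S(h)\le2\beta^2.
\]
These points $\zeta e^k$ cover $D(\zeta,r\rho)$, and (b) follows.

Finally, suppose that $\C\setminus D$ has no bounded component. Then
$\Omega=D(0,9\delta)$ and $W=D(0,2\delta)$ by Step~2. The Borel-Carath\'eodory and
Cauchy inequalities give $|g^{(j)}|\le Cm/\delta^j$ in $D(0,6\delta)$ for $j=0,1,2$.
So $Q=o(1)$ uniformly on $W$, and $\beta$ can be chosen such that $W'=W$.\qed

\end{document}
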